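\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\Sing{\mathcal E}
\def\Hil{\mathcal H}
\def\m{\mathfrak m}
\def\gen{\mathfrak a}
\def\eps{\varepsilon}
\def\csym{{}^c\sigma}
\def\cT{{}^cT}
\def\set#1{\{#1\}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\bgres}{bg-res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Resolvent norms of cone operators]{Resolvent norms and rays of minimal growth for elliptic cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

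\begin{abstract}
We determine the norm of the resolvent of any closed extension of an elliptic cone operator from its principal symbol and its model operator, with an error term of optimal order. It follows that the ray conditions of Gil, Krainer, and Mendoza are necessary as well as sufficient for minimal growth, with no restriction on the coefficients or the domain. It also follows that in an open sector the bound $o(|\lambda|^{-1}\log|\lambda|)$ already implies minimal growth.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the resolvent of an elliptic cone operator for large values of the spectral parameter. Let $A$ be a $c$-elliptic cone differential operator of order $m$ on a compact manifold $M$ with boundary $Y$. Let $A_\Dom$ be any of its closed extensions, and let $A_{\wedge,\Dom_\wedge}$ be the model operator with the domain associated with $\Dom$ by Gil, Krainer, and Mendoza \cite{GKM1}. Write $\nu(T)=\|T^{-1}\|^{-1}$, with $\nu(T)=0$ if $T$ is not invertible. Let $\nu_c(\lambda)$ be the infimum of $\nu(\csym(A)(\eta)-\lambda)$ over the $c$-cotangent bundle. We prove in Theorem \ref{Main} that
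\begin{equation}\label{MainEstimate}
\Big|\nu(A_\Dom-\lambda)-\min\big\{\nu_c(\lambda),\,\nu(A_{\wedge,\Dom_\wedge}-\lambda)\big\}\Big|
\leq C|\lambda|^{1-\frac1{3m}}
\end{equation}
for all $\lambda\in\C$ with $|\lambda|\geq1$. No ray condition is assumed, $C$ does not depend on $\Dom$, and the exponent is optimal for every $m$.

The motivation is the problem of deciding whether a closed sector $\Lambda$ is a sector of minimal growth for $A_\Dom$. A necessary and sufficient condition is given in \cite[Section 9]{GKM1}. It involves the kernels of $A-\lambda$ on $M$, and it includes bounds for one-sided inverses of the minimal and maximal extensions. One would like instead an analogue of Agmon's theorem \cite{Agmon}, a criterion that involves only the symbols. The natural candidate is the pair of \emph{ray conditions}
\begin{enumerate}[(R1)]
\item $A-\lambda$ is $c$-elliptic with parameter in $\Lambda$;
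\item $\Lambda$ is a sector of minimal growth for $A_{\wedge,\Dom_\wedge}$.
\end{enumerate}
The second of these was reduced to finite dimensional geometry in \cite[Section 8]{GKM1} and \cite[Theorem 4.3]{GKM3}.

That the ray conditions are sufficient is the main theorem of \cite{GKM2}. In the other direction, \cite[Theorem 4.1]{GKM2} shows that minimal growth implies (R1) and the part of (R2) that does not involve the domain. A converse for operators whose coefficients are independent of the normal variable near $Y$ is given in \cite[Theorem 5.5]{GKM3}. For such operators $\Dom$ and $\Dom_\wedge$ coincide near $Y$. We know of no converse for general coefficients and domains. The later results on trace expansions \cite{GKM4} and on the $H^\infty$-calculus \cite{SS} take the ray conditions as hypotheses. For regular ordinary differential operators, the corresponding relation between resolvent growth and Birkhoff regularity is discussed by Minkin \cite{Minkin}.

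\medskip
The paper is organized as follows.

Section \ref{sec-Definitions} fixes the setting, and Section \ref{sec-Extensions} lists the known facts about domains that we use. We need neither a parameter-dependent calculus nor the sufficiency theorem of \cite{GKM2}.

In Section \ref{sec-Localization} we localize with a quadratic partition of unity, as in the IMS method \cite{Simon}. The idea of localizing lower norms in order to compute norms of inverses comes from the theory of limit operators; see Lindner and Seidel \cite{LS} and, for unbounded operators, Buchinger, Lindner, and Wittig \cite{BLW}. Put $h=|\lambda|^{-1/m}$. Replacing $A$ by $A_\wedge$ within distance $\ell$ of $Y$ produces a relative error $\ell$. Freezing coefficients on balls of radius $r$ beyond that distance produces errors $r/\ell$ and $h/r$. The three errors balance when $\ell=h^{1/3}$.

Section \ref{sec-Resolvents} contains the proof of \eqref{MainEstimate}. The main step is a map that carries $\Dom_\wedge$ onto $\Dom$ near $Y$ and is close to the identity in the scaled graph norms. We deduce in Theorem \ref{NecAndSuff} that (R1) and (R2) are equivalent to minimal growth for every $A$ and every $\Dom$. The same theorem gives the exact value of
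\begin{equation*}
\limsup_{\lambda\in\Lambda,\ |\lambda|\to\infty}|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|.
\end{equation*}

In Section \ref{sec-Rays} we describe all rays of minimal growth. To each maximal open sector in which (R1) holds we attach an exponential sum $p$. If $p=0$, the resolvent exceeds minimal growth by at least a factor $\log|\lambda|$ throughout the sector. If $p\neq0$, a ray in the sector is of minimal growth exactly when eigenvalues do not accumulate in its direction. Consequently, a bound $o(|\lambda|^{-1}\log|\lambda|)$ in an open sector implies the bound $O(|\lambda|^{-1})$ in every closed subsector.

Section \ref{sec-Examples} shows that neither the exponent in \eqref{MainEstimate} nor the logarithm can be improved. Both examples are systems, and we make no claim of optimality within the class of scalar operators.

The letters $C$ and $c$ denote positive constants that may change from line to line. Objects attached to the model operator carry the subscript $\wedge$, as in \cite{GKM1}. Inner products are linear in the first argument.

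\section{Definitions and conventions}
\label{sec-Definitions}

We use the setting of \cite[Sections 2 and 3]{GKM1}. Thus $M$ is a compact $n$-manifold with nonempty boundary $Y$, $E\to M$ is a Hermitian vector bundle, $\m$ is a positive $b$-density, and $x$ is a defining function for $Y$. A collar of $Y$ is identified with a neighborhood of $\set{x=0}$ in $Y^\wedge=[0,\infty)\times Y$. In the collar $\m=\frac{dx}{x}\otimes\m_Y$, and $E$ is the pull-back of $E|_Y$. The same formulas define $\m$ and $E$ on $Y^\wedge$. We write $\Hil$ for $x^{-m/2}L^2_b$ on either space, and we regard sections supported in the collar as living on both. Other weights reduce to this one by conjugation with a power of $x$.

The operator $A\in x^{-m}\Diff^m_b(M;E)$, $m\geq1$, has the form
\begin{equation*}
A=x^{-m}\sum_{k+|\alpha|\leq m}a_{k\alpha}(x,y)(xD_x)^kD_y^\alpha
\end{equation*}
near $Y$, with coefficients smooth up to $x=0$. Its $c$-symbol $\csym(A)$ is the usual principal symbol in the interior. Near $Y$ it equals $\sum_{k+|\alpha|=m}a_{k\alpha}(x,y)\xi^k\eta^\alpha$ in the natural coordinates of $\cT^*M$. We always assume that $A$ is $c$-elliptic, that is, $\csym(A)$ is invertible off the zero section. Formal adjoints in $\Hil$ are marked with $\star$.

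The model operator $A_\wedge$ on $Y^\wedge$ is obtained by replacing $a_{k\alpha}(x,y)$ with $a_{k\alpha}(0,y)$. The unitary operators $\kappa_\varrho u(x,y)=\varrho^{m/2}u(\varrho x,y)$ on $Y^\wedge$ satisfy
\begin{equation}\label{Homogeneity}
A_\wedge\kappa_\varrho=\varrho^m\kappa_\varrho A_\wedge,\qquad \varrho>0.
\end{equation}

For a closed, densely defined operator $T$ in a Hilbert space, $\nu(T)$ is the largest number such that
\begin{equation*}
\|Tu\|\geq\nu(T)\|u\|\quad\text{and}\quad\|T^*v\|\geq\nu(T)\|v\|
\end{equation*}
for all $u\in\dom T$ and $v\in\dom T^*$. In particular, $\lambda\mapsto\nu(T-\lambda)$ is $1$-Lipschitz. A closed sector $\Lambda$ has its vertex at $0$ and may be a single ray. It is a \emph{sector of minimal growth} for $T$ if
\begin{equation*}
\liminf_{\lambda\in\Lambda,\ |\lambda|\to\infty}\nu(T-\lambda)/|\lambda|>0 .
\end{equation*}
Finally, let
\begin{equation*}
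\nu_c(\lambda)=\inf_{\eta\in\cT^*M}\nu\big(\csym(A)(\eta)-\lambda\big),
\end{equation*}
where the zero section is included. This function is continuous and positively homogeneous of degree $1$, and $\nu_c(\lambda)\leq|\lambda|$. For $|\lambda|=1$ the infimum is attained in a fixed compact set. Condition (R1) says that $\nu_c>0$ on $\Lambda\setminus0$.

\section{Closed extensions}
\label{sec-Extensions}

We recall three facts from Lesch \cite{Lesch}, Gil and Mendoza \cite[Proposition 3.6]{GM}, \cite[Section 4]{GKM1}, and \cite[Section 3]{GKM2}; see also \cite[Section 3]{SS}. Fix a smooth function $\omega$ with $0\leq\omega\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\omega_t(x)=\omega(x/t)$. On $M$ we use $\omega_t$ only when its support lies in the collar.

\medskip
\noindent(D1) Let $B$ be one of $A$, $A^\star$, $A_\wedge$, and $A_\wedge^\star=(A^\star)_\wedge$. The closed extensions of $B$ have as domains the spaces between $\Dom_{\min}(B)$ and $\Dom_{\max}(B)=\set{u\in\Hil:Bu\in\Hil}$. The minimal domain has finite codimension, and
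\begin{equation*}
\Dom_{\min}(B)=\set{u\in\Dom_{\max}(B):\omega_tu\in x^{m/2-\eps}H^m_b\text{ for all }\eps>0}.
\end{equation*}
Moreover, $\omega_t\Dom_{\max}(B)\subset x^{-m/2+\eps}H^m_b$ for some $\eps>0$.

\medskip
These inclusions are continuous in the graph norm, by the closed graph theorem. Hence $u\mapsto\omega_tu$ is compact from $\Dom_{\max}(B)$ to $\Hil$. Every domain is preserved by multiplication with smooth compactly supported functions that are constant near $Y$. The adjoint of a closed extension of $B$ is a closed extension of $B^\star$. All closed extensions of $A$ are Fredholm, and their domains embed compactly in $\Hil$.

We abbreviate the extreme domains of $A$ to $\Dom_{\min}$, $\Dom_{\max}$ and those of $A_\wedge$ to $\Dom_{\wedge,\min}$, $\Dom_{\wedge,\max}$. In the collar,
\begin{equation}\label{Difference}
A-A_\wedge=x^{1-m}Q,\qquad Q\in\Diff^m_b.
\end{equation}
By (D1), therefore, $\Dom_{\min}$ and $\Dom_{\wedge,\min}$ contain the same sections with compact support in the collar.

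\medskip
\noindent(D2) Let $\sigma$ range over the finitely many points of $\spec_b(A)$ with $|\Im\sigma|<m/2$. Let $\Sing_\sigma$ be the space of solutions of $A_\wedge\phi=0$ of the form $x^{i\sigma}p_0(\log x)$, where $p_0$ is a polynomial with coefficients in $C^\infty(Y;E)$. Then $\Sing=\bigoplus_\sigma\Sing_\sigma$ is finite dimensional, and $\Dom_{\wedge,\max}=\Dom_{\wedge,\min}\oplus\omega_t\Sing$.

\medskip
\noindent(D3) There is a linear map $\phi\mapsto\tilde\phi$ on $\Sing$ such that
\begin{equation*}
\tilde\phi=\phi+\sum_{1\leq k\leq\Im\sigma+m/2}x^{i\sigma+k}p_k(\log x)\qquad\text{for }\phi\in\Sing_\sigma,
\end{equation*}
with polynomials $p_k$ of the same kind. The map $\phi\mapsto\omega_t\tilde\phi+\Dom_{\min}$ is an isomorphism of $\Sing$ onto $\Dom_{\max}/\Dom_{\min}$.

\medskip
The isomorphism in (D3) is the inverse of the map $\theta$ of \cite{GKM1}. Our results hold for any map with the properties listed. Each subspace $W\subset\Sing$ determines a pair of \emph{associated domains}
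\begin{equation}\label{Associated}
\Dom=\Dom_{\min}\oplus\set{\omega_t\tilde\phi:\phi\in W},\qquad
\Dom_\wedge=\Dom_{\wedge,\min}\oplus\omega_tW,
\end{equation}
which do not depend on $t$. All domains arise in this way. We also write $A_{\wedge,W}$ for $A_{\wedge,\Dom_\wedge}$.

Fix a Hermitian norm $|\cdot|$ on $\Sing$. There is $N$ such that, for $\phi\in\Sing_\sigma$ with $|\phi|\leq1$, for $P\in\Diff^m_b$, and for small $x$,
\begin{equation}\label{Pointwise}
\begin{gathered}
|P\phi|\leq C_Px^{-\Im\sigma}|\log x|^N,\qquad
|P(\tilde\phi-\phi)|\leq C_Px^{1-\Im\sigma}|\log x|^N,\\
|A\tilde\phi|\leq Cx^{k_\sigma-\Im\sigma-m}|\log x|^N.
\end{gathered}
\end{equation}
Here $k_\sigma\geq1$ is the least integer with $k_\sigma-\Im\sigma>m/2$. The first two bounds are clear. For the third, Taylor's formula expands $A\tilde\phi$ in terms $x^{i\sigma+k-m}p(\log x)$ with $k\geq0$. The terms with $k<k_\sigma$ must vanish because $A(\omega_t\tilde\phi)\in\Hil$.

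\section{Localization}
\label{sec-Localization}

We now estimate $A$ and $A_\wedge$ away from the boundary. In this section and the next, $h>0$ is small, $|\zeta|=1$, and
\begin{equation*}
\ell=h^{1/3},\qquad r=h^{2/3},\qquad\text{so that}\quad h/r=r/\ell=\ell .
\end{equation*}
Constants do not depend on $h$, $\zeta$, or the domain. Let $B$ be one of the four operators in (D1). Put $T=h^mB-\zeta$ if $B$ is $A$ or $A_\wedge$, and $T=h^mB-\bar\zeta$ otherwise. Let $\|u\|_h=\|u\|+\|h^mBu\|$, and note that $\|u\|_h\leq2(\|u\|+\|Tu\|)$.

Give the interior of $Y^\wedge$ a metric $dx^2+x^2g_Y$, and give the interior of $M$ a metric of this form near $Y$. Around a point $q=(x_0,y_0)$ of the collar or of $Y^\wedge$ we use the coordinates
\begin{equation*}
w=(x-x_0,\ x_0(y-y_0)),
\end{equation*}
with $y$ taken from a finite atlas of $Y$. On the rest of $M$ we use a finite atlas. In each chart we trivialize $E$ unitarily and multiply sections by the square root of $x^m\m/dw$. The norm of $\Hil$ then becomes that of $L^2(dw)$.

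There is $c>0$ such that these charts are defined on the balls $\mathbb B(q,c\,x(q))$, the metric is uniformly equivalent to $|dw|^2$ there, and
\begin{equation}\label{Chart}
B=\sum_{|\alpha|\leq m}b_\alpha(w)D_w^\alpha,\qquad
|\partial_w^\beta b_\alpha|\leq C_\beta\,x(q)^{|\alpha|-m-|\beta|}.
\end{equation}
The matrices $b_q(\xi)=\sum_{|\alpha|=m}b_\alpha(0)\xi^\alpha$ are values of $\csym(A)$ or of its adjoint. They are therefore uniformly elliptic. Let $T_q$ be the constant coefficient operator obtained from $T$ by replacing $h^mB$ with $b_q(hD_w)$. Plancherel's theorem gives
\begin{equation}\label{Flat}
\|T_qv\|\geq\nu_c(\zeta)\|v\|,\qquad
\sum_{|\alpha|\leq m}\|(hD_w)^\alpha v\|\leq C(\|v\|+\|T_qv\|).
\end{equation}

\begin{lemma}\label{Elliptic}
Let $u\in\Dom_{\max}(B)$.
\begin{enumerate}[$(i)$]
\item $\sum_{k\leq m}\|h^k\nabla^ku\|_{\set{x\geq h}}\leq C\|u\|_h$.
\item Let $\chi_j$ be functions with $|\nabla^k\chi_j|\leq C_kr^{-k}$ for all $k\geq0$. Suppose that the supports of the $d\chi_j$ lie in $\set{x\geq h}$ and have bounded overlap. Then
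\begin{equation*}
\sum_j\|[T,\chi_j]u\|^2\leq C\ell^2\|u\|_h^2 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\set{x\geq h}$ by balls of radius $ch/2$ centered in this set, in such a way that the doubled balls have bounded overlap. In the variable $w/h$ the operator $h^mB$ is uniformly elliptic on each doubled ball. By \eqref{Chart} its coefficients are bounded with all their derivatives. Summing the squares of the interior elliptic estimates gives (i).

In a chart, $[T,\chi_j]u$ is a sum of terms
\begin{equation*}
h^{m-|\alpha|}b_\alpha\,\big((hD_w)^\beta\chi_j\big)\,(hD_w)^{\alpha-\beta}u,\qquad\beta\neq0,
\end{equation*}
with constant factors. The first factor is bounded on $\set{x\geq h}$ and the second is $O(h/r)$. So (ii) follows from (i).
\end{proof}

\begin{lemma}\label{Freezing}
If $x(q)\geq\ell/2$ and $v\in H^m$ is supported in $\mathbb B(q,2r)$, then
\begin{equation*}
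\|Tv-T_qv\|\leq C\ell(\|v\|+\|T_qv\|),\qquad
\|Tv\|\geq(\nu_c(\zeta)-C\ell)\|v\|.
\end{equation*}
\end{lemma}

\begin{proof}
On the ball, $b_\alpha(w)-b_\alpha(0)=O(r/\ell)$ for $|\alpha|=m$, and $h^{m-|\alpha|}b_\alpha=O(h/\ell)$ for $|\alpha|<m$. The first estimate now follows from \eqref{Flat}. The second follows from the first, from \eqref{Flat}, and from $\nu_c(\zeta)\leq1$.
\end{proof}

Fix smooth real functions $\chi_0$ and $\chi_\infty$ of $x/\ell$ with $\chi_0^2+\chi_\infty^2=1$, such that $\chi_0=1$ for $x\leq\ell/2$ and $\chi_0=0$ for $x\geq\ell$.

\begin{proposition}\label{IMS}
For all $u\in\Dom_{\max}(B)$,
\begin{equation*}
\big(\|T\chi_0u\|^2+\nu_c(\zeta)^2\|\chi_\infty u\|^2\big)^{1/2}\leq\|Tu\|+C\ell(\|u\|+\|Tu\|).
\end{equation*}
\end{proposition}

\begin{proof}
Choose a maximal $r$-separated set $\set{q_j}_{j\geq1}$ in $\set{x\geq\ell/2}$. Choose real functions $\varphi_j$ supported in $\mathbb B(q_j,2r)$, with $|\nabla^k\varphi_j|\leq C_kr^{-k}$ and with $\sum\varphi_j^2=1$ on $\set{x\geq\ell/2}$. The balls have bounded overlap. Put $\chi_j=\chi_\infty\varphi_j$, so that $\sum_{j\geq0}\chi_j^2=1$. Lemma \ref{Elliptic}(ii) gives
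\begin{equation*}
\Big(\sum_{j\geq0}\|T\chi_ju\|^2\Big)^{1/2}\leq\|Tu\|+C\ell\|u\|_h .
\end{equation*}
For $j\geq1$, Lemma \ref{Freezing} gives $\nu_c(\zeta)\|\chi_ju\|\leq\|T\chi_ju\|+C\ell\|\chi_ju\|$. The assertion follows by the triangle inequality for square summable sequences.
\end{proof}

\begin{proposition}\label{Quasimode}
For every domain $\Dom$ we have $\nu(h^mA_\Dom-\zeta)\leq\nu_c(\zeta)+C\ell$.
\end{proposition}

\begin{proof}
Take a covector at which the infimum defining $\nu_c(\zeta)$ is attained. If its base point lies in $\set{x<\ell}$, move it to $\set{x=\ell}$, keeping the other coordinates of $\cT^*M$ fixed. This changes $\csym(A)$ by $O(\ell)$. We obtain a point $q$ with $x(q)\geq\ell$, a vector $\xi$ with $|\xi|\leq C$, and a unit vector $e$ such that
\begin{equation*}
|(b_q(\xi)-\zeta)e|\leq\nu_c(\zeta)+C\ell.
\end{equation*}
Let $v=\varphi(w/r)e^{iw\cdot\xi/h}e$, where $\varphi\neq0$ is a fixed test function with small support. Then $\|T_qv\|\leq(\nu_c(\zeta)+C\ell+Ch/r)\|v\|$. Now apply Lemma \ref{Freezing}.
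\end{proof}

\section{Resolvents}
\label{sec-Resolvents}

We turn to the comparison of $A_\Dom$ with its symbols.

\begin{theorem}\label{Main}
Let $A\in x^{-m}\Diff^m_b(M;E)$ be $c$-elliptic. There is $C>0$ such that
\begin{equation*}
\Big|\nu(A_\Dom-\lambda)-\min\big\{\nu_c(\lambda),\,\nu(A_{\wedge,\Dom_\wedge}-\lambda)\big\}\Big|
\leq C|\lambda|^{1-\frac1{3m}}
\end{equation*}
for every pair of associated domains $\Dom$, $\Dom_\wedge$ and every $\lambda\in\C$ with $|\lambda|\geq1$.
\end{theorem}

Two lemmas on sections supported near $Y$ are needed for the proof. Let $u\in\Dom_{\wedge,\max}$ be supported in $\set{x\leq2\ell}$. Write $u=u_0+\omega_h\phi$ with $u_0\in\Dom_{\wedge,\min}$ and $\phi\in\Sing$, and define
\begin{equation*}
Ju=u_0+\omega_h\tilde\phi .
\end{equation*}
By Section \ref{sec-Extensions}, $J$ is a bijection onto the elements of $\Dom_{\max}$ supported in $\set{x\leq2\ell}$. Moreover, $Ju\in\Dom$ if and only if $u\in\Dom_\wedge$. Note that the singular part is cut off at the scale $h$, not at the scale $\ell$.

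\begin{lemma}\label{Transfer}
For $u$ as above,
\begin{equation*}
\|Ju-u\|+\|h^m(AJu-A_\wedge u)\|\leq C\ell\min\set{\|u\|_h,\|Ju\|_h},
\end{equation*}
where $\|u\|_h$ is formed with $A_\wedge$ and $\|Ju\|_h$ with $A$.
\end{lemma}

\begin{proof}
It suffices to prove the bound $C\ell\|u\|_h$, since for small $h$ it implies $\|u\|_h\leq2\|Ju\|_h$.

By \eqref{Homogeneity}, $\|u\|_h$ is the graph norm of $\kappa_hu=\kappa_hu_0+\omega\,\kappa_h\phi$. The direct sum in (D2) is topological, so
\begin{equation}\label{Splitting}
\|u_0\|_h+|\kappa_h\phi|\leq C\|u\|_h .
\end{equation}

Consider first $u_0$; the estimate here is a scaled version of the approximation lemma in \cite[Section 3]{GKM2}. By \eqref{Difference} and Lemma \ref{Elliptic}(i),
\begin{equation*}
\|h^m(A-A_\wedge)u_0\|_{\set{h\leq x\leq2\ell}}\leq2\ell\,\|h^mx^{-m}Qu_0\|_{\set{h\leq x\leq2\ell}}\leq C\ell\|u_0\|_h .
\end{equation*}
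On $\set{x\leq h}$ we apply $\kappa_h$, which leaves the coefficients of $Q$ bounded. Using (D1) with $\eps=1$, we get
\begin{equation*}
\|h^m(A-A_\wedge)u_0\|_{\set{x\leq h}}\leq Ch\|\omega\kappa_hu_0\|_{x^{m/2-1}H^m_b}\leq Ch\|u_0\|_h .
\end{equation*}

Now consider the component $\phi_\sigma\in\Sing_\sigma$ of $\phi$. On $\Sing_\sigma$, the map $\kappa_h^{-1}$ is $h^{-m/2-i\sigma}$ times a polynomial in $\log h$. After increasing $N$, \eqref{Splitting} therefore gives
\begin{equation}\label{SizeOfPhi}
|\phi_\sigma|\leq Ch^{\Im\sigma-m/2}|\log h|^N\|u\|_h .
\end{equation}
Since $A_\wedge\phi_\sigma=0$,
\begin{equation*}
A\omega_h\tilde\phi_\sigma-A_\wedge\omega_h\phi_\sigma
=\omega_hA\tilde\phi_\sigma+[A,\omega_h](\tilde\phi_\sigma-\phi_\sigma)+[A-A_\wedge,\omega_h]\phi_\sigma .
\end{equation*}
The commutators are supported in $\set{h\leq x\leq2h}$. For $a>-m/2$, the norm of $x^a|\log x|^N$ over $\set{x\leq2h}$ is $O(h^{a+m/2}|\log h|^N)$. Hence \eqref{Pointwise} and $k_\sigma\geq1$ yield
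\begin{equation*}
\|\omega_h(\tilde\phi_\sigma-\phi_\sigma)\|+h^m\|A\omega_h\tilde\phi_\sigma-A_\wedge\omega_h\phi_\sigma\|
\leq Ch^{1-\Im\sigma+m/2}|\log h|^N|\phi_\sigma| .
\end{equation*}
By \eqref{SizeOfPhi} this is at most $Ch|\log h|^{2N}\|u\|_h\leq C\ell\|u\|_h$. Summing over $\sigma$ completes the proof.
\end{proof}

Let $T_1$ and $T_2$ be the operators $h^mA_\Dom-\zeta$ and $h^mA_{\wedge,\Dom_\wedge}-\zeta$, \emph{in either order}. Define $S:\dom T_1\to\dom T_2$ by $Su=J^{\pm1}(\omega_\ell u)$, with the sign determined by the order. Lemma \ref{Transfer}, together with Lemma \ref{Elliptic}(ii) for the single function $\omega_\ell$, gives
\begin{equation}\label{Intertwining}
\|Su-\omega_\ell u\|+\|T_2Su-\omega_\ell T_1u\|\leq C\ell(\|u\|+\|T_1u\|).
\end{equation}
There is a map $S':\dom T_2\to\dom T_1$ that satisfies the same estimate with the indices exchanged. Using both maps, we can treat adjoints without knowing how \eqref{Associated} behaves under duality.

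\begin{lemma}\label{Tip}
Let $\mu=\min\set{\nu(T_2),1}$, and let $T$ be $T_1$ or $T_1^*$. If $v\in\dom T$ is supported in $\set{x\leq\ell}$, then $\|Tv\|\geq(\mu-C\ell)\|v\|$.
\end{lemma}

\begin{proof}
We may assume that $\mu>0$ and $\|Tv\|\leq\|v\|$. Suppose $T=T_1$. Then $\omega_\ell v=v$ and $\omega_\ell T_1v=T_1v$. The inequality $\mu\|Sv\|\leq\|T_2Sv\|$ and \eqref{Intertwining} give $\mu\|v\|\leq\|T_1v\|+C\ell\|v\|$.

Suppose $T=T_1^*$, and let $u=T_2^{-1}v$. Then $\|u\|\leq\|v\|/\mu$ and $\|u\|+\|T_2u\|\leq2\|v\|/\mu$. The estimate for $S'$ gives
\begin{align*}
\|v\|^2=(\omega_\ell T_2u,v)
&\leq|(T_1S'u,v)|+C\ell\mu^{-1}\|v\|^2\\
&=|(S'u,T_1^*v)|+C\ell\mu^{-1}\|v\|^2\\
&\leq\mu^{-1}\|v\|\big((1+C\ell)\|T_1^*v\|+C\ell\|v\|\big).
\end{align*}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Testing on a fixed element of $C_0^\infty$ shows that $\nu(A_\Dom-\lambda)\leq C+|\lambda|$. So it suffices to consider large $\lambda=h^{-m}\zeta$.

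Let $T$ be $T_1$ or $T_1^*$, and let $u\in\dom T$. Then $\chi_0u\in\dom T$. Lemma \ref{Tip} and Proposition \ref{IMS} give
\begin{equation*}
\big(\min\set{\mu,\nu_c(\zeta)}-C\ell\big)\|u\|\leq(1+C\ell)\|Tu\| .
\end{equation*}
Since $\nu_c(\zeta)\leq1$, it follows that $\nu(T_1)\geq\min\set{\nu(T_2),\nu_c(\zeta)}-C\ell$.

Put $a=\nu(h^mA_\Dom-\zeta)$, $a_\wedge=\nu(h^mA_{\wedge,\Dom_\wedge}-\zeta)$, and $a_c=\nu_c(\zeta)$. The two choices of order and Proposition \ref{Quasimode} give
\begin{equation*}
a\geq\min\set{a_\wedge,a_c}-C\ell,\qquad
a_\wedge\geq\min\set{a,a_c}-C\ell,\qquad
a\leq a_c+C\ell .
\end{equation*}
The last two inequalities imply $a\leq a_\wedge+2C\ell$. Thus $|a-\min\set{a_\wedge,a_c}|\leq2C\ell$. Multiplying by $h^{-m}=|\lambda|$ gives the theorem.
\end{proof}

The group $\kappa_\varrho$ acts on $\Sing$. As in \cite{GKM3}, let $\Omega^-(W)$ be the set of limit points of $\kappa_\varrho^{-1}W$ in the Grassmannian as $\varrho\to\infty$. Write $\nu_\wedge(W,\zeta)=\nu(A_{\wedge,W}-\zeta)$. By \eqref{Homogeneity},
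\begin{equation}\label{Scaling}
\nu(A_{\wedge,W}-\varrho^m\zeta)=\varrho^m\nu_\wedge(\kappa_\varrho^{-1}W,\zeta).
\end{equation}

\begin{lemma}\label{Lipschitz}
The function $\nu_\wedge$ is Lipschitz on the product of each Grassmannian of $\Sing$ with the unit circle.
\end{lemma}

\begin{proof}
The function is bounded, and it is $1$-Lipschitz in $\zeta$. If $W$ and $W'$ are at a small distance $\delta$, then $W'=UW$ for an automorphism $U$ of $\Sing$ with $\|U-I\|\leq C\delta$. Extend $U$ to $\Dom_{\wedge,\max}$ by $U(u_0+\omega\phi)=u_0+\omega U\phi$. The extension maps the domain of $A_{\wedge,W}$ onto that of $A_{\wedge,W'}$, and it differs from $I$ by $O(\delta)$ in the graph norm.

Suppose $a=\nu_\wedge(W,\zeta)>0$, and let $R=(A_{\wedge,W}-\zeta)^{-1}$. As a map into $\Dom_{\wedge,\max}$, $R$ has norm at most $C/a$. Hence $\|(A_\wedge-\zeta)UR-I\|\leq C\delta/a$. If $a>C\delta$, it follows that $A_{\wedge,W'}-\zeta$ is invertible, with inverse of norm at most $(1+C\delta)/(a-C\delta)$. In all cases $\nu_\wedge(W',\zeta)\geq\nu_\wedge(W,\zeta)-C\delta$, and we may exchange $W$ and $W'$.
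\end{proof}

\begin{theorem}\label{NecAndSuff}
Let $A$ be $c$-elliptic, let $\Dom$ and $\Dom_\wedge$ be the domains \eqref{Associated}, and let $\Lambda$ be a closed sector. Then $\Lambda$ is a sector of minimal growth for $A_\Dom$ if and only if \textup{(R1)} and \textup{(R2)} hold. Moreover,
\begin{multline*}
\limsup_{\lambda\in\Lambda,\ |\lambda|\to\infty}|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|\\
=\max_{\zeta\in\Lambda,\ |\zeta|=1}\max\Big\{\max_{\eta\in\cT^*M}\|(\csym(A)(\eta)-\zeta)^{-1}\|,\
\max_{W'\in\Omega^-(W)}\|(A_{\wedge,W'}-\zeta)^{-1}\|\Big\},
\end{multline*}
where the norm of an inverse that does not exist is $\infty$.
\end{theorem}

\begin{proof}
Divide the estimate of Theorem \ref{Main} by $|\lambda|$. The lower limit of $\nu(A_\Dom-\lambda)/|\lambda|$ in $\Lambda$ is then the smaller of
\begin{equation*}
\min_{\zeta\in\Lambda,\ |\zeta|=1}\nu_c(\zeta)
\qquad\text{and}\qquad
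\liminf_{\lambda\in\Lambda,\ |\lambda|\to\infty}\nu(A_{\wedge,W}-\lambda)/|\lambda| .
\end{equation*}
These numbers are positive exactly when (R1) and (R2), respectively, hold. By \eqref{Scaling}, Lemma \ref{Lipschitz}, and compactness, the second number is the minimum of $\nu_\wedge(W',\zeta)$ over $W'\in\Omega^-(W)$ and $\zeta\in\Lambda$ with $|\zeta|=1$. Taking reciprocals gives the formula.
\end{proof}

\section{Rays and spectra}
\label{sec-Rays}

We now determine the set of all rays of minimal growth of $A_\Dom$. By Theorem \ref{NecAndSuff} they lie in $\set{\nu_c>0}$. This open cone omits at least one ray, since $\csym(A)$ has nonzero eigenvalues. Fix one of its connected components,
\begin{equation*}
\Sigma=\set{e^{mz}:z=t+i\vartheta,\ t\in\R,\ \vartheta\in I},
\end{equation*}
where $I$ is an open interval of length at most $2\pi/m$. Recall from \cite{GKM1} that $\bgres A_\wedge$ is the set of $\lambda$ for which $A_\wedge-\lambda$ is injective on $\Dom_{\wedge,\min}$ and surjective on $\Dom_{\wedge,\max}$.

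\begin{lemma}
Either $\Sigma\subset\bgres A_\wedge$ or $\Sigma\cap\bgres A_\wedge=\varnothing$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Sigma$ with $|\zeta|=1$, and fix $h$ small. For $B=A_\wedge$ and $B=A_\wedge^\star$, Proposition \ref{IMS} gives $\|u\|\leq C(\|Tu\|+\|\chi_0u\|)$ on $\Dom_{\max}(B)$. The map $u\mapsto\chi_0u$ is compact, so the closed extensions of $T$ are Fredholm. By \eqref{Homogeneity}, the minimal and maximal extensions of $A_\wedge-\lambda$ are Fredholm for all $\lambda\in\Sigma$; cf. \cite[Remark 5.26]{GKM2}.

The dimensions of their kernels and cokernels are constant off a discrete subset of $\Sigma$, by analytic Fredholm theory. They are also constant along rays, by \eqref{Homogeneity}. Hence they are constant.
\end{proof}

Suppose $\Sigma\subset\bgres A_\wedge$. For $\lambda\in\Sigma$, let $K_\lambda\subset\Sing$ be the space of singular parts of the elements of $\ker(A_\wedge-\lambda)$ in $\Dom_{\wedge,\max}$. By \cite[Section 7]{GKM1}, $K_\lambda$ depends holomorphically on $\lambda$, it satisfies $K_{\varrho^m\lambda}=\kappa_\varrho K_\lambda$, and $A_{\wedge,W}-\lambda$ is invertible if and only if $\Sing=W\oplus K_\lambda$. Write $\kappa_{e^t}=e^{t\gen}$ on $\Sing$, so that $\gen=m/2+x\partial_x$. The space
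\begin{equation*}
K=e^{-z\gen}K_{e^{mz}}
\end{equation*}
depends holomorphically on $z$ and does not depend on $t$. It is therefore constant.

Let $W$ correspond to $\Dom$. If $\Sigma\cap\bgres A_\wedge=\varnothing$, or if $\dim W+\dim K\neq\dim\Sing$, then $A_{\wedge,W}-\lambda$ is not invertible for any $\lambda\in\Sigma$. In these \emph{degenerate cases} we set $p=0$.

Otherwise let $\mathbf w,\mathbf k\in\bigwedge\Sing$ be nonzero decomposable vectors that represent $W$ and $K$. The induced action on the exterior algebra gives a finite sum
\begin{equation*}
e^{-z\gen}\mathbf w=\sum_\mu e^{\mu z}\mathbf q_\mu(z).
\end{equation*}
Each $\mathbf q_\mu$ is a nonzero polynomial with values in the generalized eigenspace of the generator for the eigenvalue $\mu$. Let $\alpha$ be the largest of the numbers $\Re\mu$, and let $d$ be the largest degree of the $\mathbf q_\mu$ with $\Re\mu=\alpha$. Let $\beta$ range over the real numbers for which $\mathbf q_{\alpha+i\beta}$ has degree $d$, and let $\mathbf w_\beta$ be its leading coefficient. Then
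\begin{equation}\label{Leading}
e^{-\alpha z}z^{-d}e^{-z\gen}\mathbf w=\sum_\beta e^{i\beta z}\mathbf w_\beta+O(1/t)\qquad\text{as }t\to\infty,
\end{equation}
uniformly for $\vartheta\in I$. Identify the top exterior power of $\Sing$ with $\C$ and define
\begin{equation*}
p(z)=\sum_\beta c_\beta e^{i\beta z},\qquad c_\beta=\mathbf w_\beta\wedge\mathbf k .
\end{equation*}
The limiting orbits that underlie \eqref{Leading} were analyzed, by means of frames, in \cite{GKM4}.

\begin{theorem}\label{Dichotomy}
For $\vartheta\in I$, the ray $\arg\lambda=m\vartheta$ is a ray of minimal growth for $A_\Dom$ if and only if $\inf_{t\in\R}|p(t+i\vartheta)|>0$. Moreover:
\begin{enumerate}[$(i)$]
\item If $p=0$, then $\nu(A_\Dom-\lambda)=O(|\lambda|/\log|\lambda|)$ as $|\lambda|\to\infty$ in every closed sector contained in $\Sigma\cup\set0$.
\item If $p\neq0$, then $\spec A_\Dom$ is discrete. A ray in $\Sigma$ fails to be of minimal growth if and only if every open sector around it contains infinitely many eigenvalues of $A_\Dom$. The corresponding values of $\vartheta$ form the intersection of $I$ with a finite union of compact intervals, some of which may be points.
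\end{enumerate}
\end{theorem}

\begin{proof}
In the degenerate cases Theorem \ref{Main} gives $\nu(A_\Dom-\lambda)=O(|\lambda|^{1-1/(3m)})$ in $\Sigma$, which proves all the assertions. We exclude these cases from now on.

For $V\subset\Sing$ with $\dim V=\dim W$ and for $\vartheta\in I$, put
\begin{equation*}
F(V,\vartheta)=\min\big\{\nu_c(e^{im\vartheta}),\ \nu_\wedge(e^{i\vartheta\gen}V,e^{im\vartheta})\big\}.
\end{equation*}
This function is Lipschitz by Lemma \ref{Lipschitz}, and it vanishes exactly when $V\cap K\neq0$. Let $\Phi(z)=e^{-mt}\nu(A_\Dom-e^{mz})$. Theorem \ref{Main} and \eqref{Scaling} give
\begin{equation}\label{PhiAndF}
\Phi(z)=F(e^{-z\gen}W,\vartheta)+O(e^{-t/3}).
\end{equation}

Let $\mathbb T$ be the torus obtained as the closure of $\set{(e^{i\beta t})_\beta:t\in\R}$. Every $\tau\in\mathbb T$ is the limit of $(e^{i\beta t_j})_\beta$ for some sequence $t_j\to+\infty$. Put
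\begin{equation*}
\mathbf w_\tau(z)=\sum_\beta\tau_\beta e^{i\beta z}\mathbf w_\beta,\qquad
p_\tau(z)=\mathbf w_\tau(z)\wedge\mathbf k .
\end{equation*}
The $\mathbf w_\beta$ lie in distinct generalized eigenspaces, so they are linearly independent. Hence $|\mathbf w_\tau(z)|$ is bounded above and below for $\vartheta\in I$. By \eqref{Leading}, $\mathbf w_\tau(z)$ is a limit of decomposable vectors. It therefore represents a subspace $W_\tau(z)$, and $W_\tau(z)\cap K\neq0$ if and only if $p_\tau(z)=0$. From \eqref{Leading} and \eqref{PhiAndF} we obtain
\begin{equation}\label{PhiLimit}
\Phi(z)=F(W_1(z),\vartheta)+O(1/t),\qquad
\Phi(z+t_j)\to F(W_\tau(z),\vartheta).
\end{equation}
Here $1$ is the unit of $\mathbb T$, and the convergence is locally uniform in $z$.

Since $\mathbb T$ is compact, $\liminf_{t\to\infty}\Phi(t+i\vartheta)>0$ if and only if $p_\tau(i\vartheta)\neq0$ for all $\tau\in\mathbb T$. The latter is equivalent to $\inf_t|p(t+i\vartheta)|>0$. This proves the first assertion. If $p=0$, then $F(W_1(z),\vartheta)=0$ for all $z$, and \eqref{PhiLimit} gives (i).

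Suppose $p\neq0$. Then no $p_\tau$ vanishes identically. By \eqref{PhiLimit} the resolvent set of $A_\Dom$ is nonempty, so the spectrum is a discrete set of eigenvalues. A ray of minimal growth lies in an open sector with only finitely many eigenvalues, because $\nu(A_\Dom-\lambda)$ is $1$-Lipschitz in $\lambda$.

Conversely, suppose $p_\tau(i\vartheta_0)=0$ with $\vartheta_0\in I$. Let $\Delta$ be an arbitrarily small closed disc centered at $i\vartheta_0$, with $p_\tau\neq0$ on $\partial\Delta$. By \eqref{PhiLimit}, $\Phi(z+t_j)$ stays bounded below on $\partial\Delta$ for large $j$ and tends to $0$ at the center. If $\lambda=e^{m(z+t_j)}$ is in the resolvent set for all $z\in\Delta$, then $1/\Phi(z+t_j)$ is the norm of the holomorphic function $\lambda(A_\Dom-\lambda)^{-1}$ on $\Delta$. For large $j$ this contradicts the maximum principle. So for every large $j$ there is an eigenvalue $e^{m(z+t_j)}$ with $z\in\Delta$.

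Finally, for large $|\vartheta|$ one term of $p_\tau(i\vartheta)$ dominates the others, uniformly in $\tau$. The real-analytic set
\begin{equation*}
\set{(\tau,\vartheta)\in\mathbb T\times\R:p_\tau(i\vartheta)=0}
\end{equation*}
is therefore compact. It is locally connected \cite[Section 2]{BM}, so it has finitely many components. Its projection to $\R$ is thus a finite union of compact intervals. This last property of exponential sums is classical; cf. \cite{AH}.
\end{proof}

\begin{corollary}\label{Gap}
Let $U$ be an open sector. Suppose that $A_\Dom-\lambda$ is invertible for all large $\lambda\in U$, and that
\begin{equation*}
\|(A_\Dom-\lambda)^{-1}\|=o\big(|\lambda|^{-1}\log|\lambda|\big)
\end{equation*}
along each ray in $U$. Then every closed sector in $U\cup\set0$ is a sector of minimal growth for $A_\Dom$, and so satisfies \textup{(R1)} and \textup{(R2)}.
\end{corollary}

\begin{proof}
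By Theorem \ref{Main}, $\nu_c>0$ on $U$, so $U$ lies in one component $\Sigma$. The hypothesis excludes case (i) of Theorem \ref{Dichotomy}. By case (ii), every ray in $U$ is of minimal growth. The functions $\zeta\mapsto\nu(A_\Dom-\varrho\zeta)/\varrho$ are all $1$-Lipschitz, so the resulting estimate is uniform on compact arcs.
\end{proof}

\section{Examples}
\label{sec-Examples}

We show that the logarithm in Corollary \ref{Gap} and the exponent in Theorem \ref{Main} are both optimal.

\begin{example}
Let $G$ be a nonzero nilpotent $2\times2$ matrix, and let $e\in\C^2$ satisfy $Ge\neq0$. On $L^2((0,1);\C\oplus\C^2)$ consider the first order $c$-elliptic cone operator
\begin{equation*}
A=\diag(-D_t,\ t^GD_t\,t^{-G}),\qquad t^G=I+G\log t .
\end{equation*}
If $u\in\Dom_{\max}$, then $u_1$ and $t^{-G}u_2$ are absolutely continuous on $[0,1]$. Define $\Dom$ by the conditions $u_1(1)=0$ and $(t^{-G}u_2)(0)=u_1(0)e$. For every $\lambda$, the equation $(A_\Dom-\lambda)u=f$ has the unique solution
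\begin{gather*}
u_1(t)=i\int_t^1e^{i\lambda(s-t)}f_1(s)\,ds,\\
u_2(t)=u_1(0)e^{i\lambda t}t^Ge+i\int_0^te^{i\lambda(t-s)}(t/s)^Gf_2(s)\,ds .
\end{gather*}

For $\Im\lambda>0$ both integral operators have norm $O(1/\Im\lambda)$. Indeed, by scaling it suffices to consider the kernel $(1+\log(t/s))e^{s-t}$ on $0<s<t<\infty$. This kernel is square integrable over $\set{s<1}$, and it is at most $(1+t-s)e^{s-t}$ for $s\geq1$.

The remaining term has rank one. For large $\Im\lambda$ its norm is comparable to $(\Im\lambda)^{-1}\log\Im\lambda$. So in every closed subsector of the upper half-plane, $\|(A_\Dom-\lambda)^{-1}\|$ is comparable to $|\lambda|^{-1}\log|\lambda|$ for large $\lambda$. Thus $o$ cannot be replaced by $O$ in Corollary \ref{Gap}.
\end{example}

\begin{theorem}\label{Sharp}
For every $m\geq1$ there are a $c$-elliptic cone operator $A$ of order $m$ on a six-dimensional manifold, with $\Dom_{\min}=\Dom_{\max}$, and a curve $\lambda\to\infty$ along which
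\begin{equation*}
\nu_c(\lambda)=0\qquad\text{and}\qquad\nu(A-\lambda)\geq c|\lambda|^{1-\frac1{3m}} .
\end{equation*}
\end{theorem}

The idea is to combine two spectral gaps. At distance $x$ from the boundary, the cross-section supplies a gap of relative size $(h/x)^{1/2}$ which the symbol does not see. The variable coefficients supply a gap of size $x$. The sum of the two is never smaller than $h^{1/3}$. The first gap is the familiar one of the Kohn Laplacian on a Heisenberg manifold \cite{Folland}.

\begin{proof}
\emph{The cross-section.} Take a compact quotient of the five-dimensional Heisenberg group. Let $X_j$, $Y_j$ ($j=1,2$) and $Z$ be the standard invariant vector fields, with $[X_j,Y_j]=Z$ and all other brackets zero. The field $Z$ generates a free circle action. We use only functions that are odd under the element $-1$ of the circle. These are the sections of a flat line bundle over the quotient $Y_0$ by $\set{\pm1}$.

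On these sections $0$ is not an eigenvalue of $\mathsf T=iZ$. By dilating the vector fields we can arrange that all eigenvalues $k$ of $\mathsf T$ satisfy $|k|\geq L$, where $L\geq1$ is as large as we wish. The operators $a_j=(X_j+iY_j)/\sqrt2$ satisfy $[a_j,a_j^*]=\mathsf T$. Put
\begin{gather*}
\mathsf H_j=\begin{pmatrix}0&a_j^*\\a_j&0\end{pmatrix},\qquad
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\\
\mathsf H=\mathsf H_1\otimes I+\gamma_0\otimes\mathsf H_2,\qquad
\gamma=-\gamma_0\otimes\gamma_0 .
\end{gather*}
Then $\mathsf T$ commutes with $\mathsf H$ and $\gamma$, the involution $\gamma$ anticommutes with $\mathsf H$, and $\mathsf H^2=\mathsf H_1^2\otimes I+I\otimes\mathsf H_2^2$. The operator $\mathsf T^2+\mathsf H^2$ is elliptic. So the space of $L^2$ sections is the orthogonal sum of finite dimensional spaces $V$ on which $\mathsf T=k$ and $\mathsf H^2=s^2$, with $s\geq0$.

On $\set{\mathsf T=k}$ the operators $a_j^*a_j$ and $a_ja_j^*$ have the same nonzero eigenvalues, and one of the two is at least $|k|$. So the nonzero eigenvalues of $\mathsf H_j^2$ are at least $|k|$, and $\gamma_0=\operatorname{sgn}k$ on $\ker\mathsf H_j$. Consequently, on each $V$,
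\begin{equation}\label{Landau}
\text{either}\quad s^2\geq|k|,\qquad\text{or}\quad s=0\ \text{ and }\ \gamma=-I .
\end{equation}

\emph{The operator.} Let $M=[0,1]\times Y_0$, with coordinate $t$ on the first factor. Let $x=x(t)$ be positive on $(0,1)$, equal to $t$ near $0$ and to $1-t$ near $1$. Put $\mathsf G=\mathsf H^m$ for odd $m$ and $\mathsf G=\gamma\mathsf H^m$ for even $m$. Define
\begin{equation*}
\mathsf N=x^{-m}\big(\mathsf T^m+i\mathsf T^{m-1}\mathsf H+ix\gamma\mathsf T^m+i\mathsf G\big),\qquad
A=\begin{pmatrix}\mathsf N&i\gamma D_t^m\\D_t^m&-\mathsf N\end{pmatrix}.
\end{equation*}
We let $A$ act on $L^2(dt\,dy)$. Conjugation by a power of $x$ brings this to the normalization of Section \ref{sec-Definitions}.

Let $\xi$, $\tau$, and $\mathsf h$ be the $c$-symbols of $D_t$, $x^{-1}\mathsf T$, and $x^{-1}\mathsf H$. The matrix $\mathsf h$ is Hermitian, anticommutes with $\gamma$, and has scalar square. The $c$-symbol of $\mathsf N$ has the form
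\begin{equation*}
\mathsf n=\tau^m+i(\mathsf b+\mathsf q\gamma),
\end{equation*}
where $\mathsf b$ is a real multiple of $\mathsf h$, $\mathsf q$ is real, and $\tau^m\mathsf q\geq0$. It is normal, and it is invertible unless $\tau=0$ and $\mathsf h=0$. This settles the invertibility of $\csym(A)$ when $\xi=0$. When $\xi\neq0$, invertibility of $\csym(A)$ is equivalent to that of
\begin{equation*}
\mathsf n^2+i\gamma\xi^{2m}=(\tau^{2m}-\mathsf b^2-\mathsf q^2)+i\big(2\tau^m\mathsf b+(2\tau^m\mathsf q+\xi^{2m})\gamma\big).
\end{equation*}
This is a real scalar plus $i$ times an invertible Hermitian matrix. Hence $A$ is $c$-elliptic. At $x=0$, $\xi=0$, $\tau=1$, the eigenvalues $1\pm i(\mathsf b^2+\mathsf q^2)^{1/2}$ of $\mathsf n$ fill a vertical line as $\mathsf h$ varies. So $\nu_c(1+i\eps)=0$ for all real $\eps$.

The same algebra applies with $(\tau,\mathsf h)$ replaced by $(k,\mathsf H|_V)$. By homogeneity, the resulting matrix at $x=0$ has an inverse of norm at most $C(|\xi|+|k|+s)^{-m}$, with $C$ independent of $V$ and $L$. For $|\Im\sigma|\leq m/2$, the conormal symbol of $A$ on $V\oplus V$ differs from this matrix at $\xi=\pm\Re\sigma$ by $O((1+|\xi|)^{m-1})$. We fix $L$ so large that there is no boundary spectrum in this strip. Then $\Dom_{\min}=\Dom_{\max}$ for $A$, and by duality also for $A^\star$.

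\emph{The estimate.} Let $\eps=2^{-m}h^{1/3}/12$ and $\zeta=1+i\eps$. We claim that $\nu(h^mA-\zeta)\geq\eps$ for small $h$. The theorem then follows with $\lambda=h^{-m}\zeta$. It suffices to bound $h^mA-\zeta$ and its formal adjoint from below by $\eps$ on each $C_0^\infty((0,1);V\oplus V)$, for $h$ smaller than a bound independent of $V$.

Put $P=(h|k|/x)^m$ and $\partial=(hD_t)^m$. If $k^m<0$, exchange the two components and then conjugate by the unitary matrix $\diag(I,i\gamma)$. In all cases the equation $f=(h^mA-\zeta)u$ becomes
\begin{equation}\label{System}
\begin{aligned}
f_1&=(P+ib\gamma'+iQ\gamma-\zeta)u_1+i\gamma\partial u_2,\\
f_2&=\partial u_1-(P\pm ib\gamma'+iQ\gamma+\zeta)u_2 .
\end{aligned}
\end{equation}
Here $Q\geq xP$ is a scalar function. If $s>0$, then $\gamma'=\pm\mathsf H/s$ is a Hermitian involution that anticommutes with $\gamma$, and $b$ is a scalar function with $b\geq Ps/|k|\geq P|k|^{-1/2}$. If $s=0$, the terms with $b$ are absent. After conjugation by $\diag(I,-i\gamma)$, the formal adjoint has the same form with $\gamma$, $\gamma'$, and $\eps$ replaced by their negatives. The argument below applies to it without other change.

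Suppose that $\|u\|=1$ and $\|f\|<\eps$. Since $\gamma\gamma'$ is skew and $\partial$ is symmetric, \eqref{System} gives
\begin{equation*}
(Qu_1,u_1)+((P+1)u_2,u_2)-\eps(\gamma u_1,u_1)=\Im(f_1,\gamma u_1)-\Re(f_2,u_2).
\end{equation*}
The right side has modulus less than $\eps$. If $s=0$, the left side is at least $\|u_2\|^2+\eps\|u_1\|^2\geq\eps$ by \eqref{Landau}, a contradiction. So $s>0$, and
\begin{equation}\label{FirstGap}
(Qu_1,u_1)+\|u_2\|^2\leq2\eps .
\end{equation}

Pairing the first equation with $\gamma'u_1$ gives
\begin{equation*}
\Im(f_1,\gamma'u_1)=(bu_1,u_1)-\eps(\gamma'u_1,u_1)+\Re(\gamma'\gamma u_2,\partial u_1).
\end{equation*}
Substitute the second equation for $\partial u_1$ in the last term. The matrices $P+1$, $ib\gamma'$, and $iQ\gamma$ contribute nothing to the real part. So this term is at most $\|f_2\|+\eps$ in modulus, and
\begin{equation}\label{SecondGap}
(bu_1,u_1)\leq4\eps .
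\end{equation}
On the set $\set{x\leq2h|k|}$ we have
\begin{equation*}
b+Q\geq2^{-m}\big(|k|^{-1/2}+h|k|\big)\geq2^{-m}h^{1/3}=12\eps .
\end{equation*}
By \eqref{FirstGap} and \eqref{SecondGap}, the integral of $|u_1|^2$ over this set is at most $1/2$.

For the complement, let $\psi$ be a fixed smooth function of $x/(h|k|)$ with values in $[0,1]$. Take it equal to $0$ for $x\leq\frac32h|k|$ and to $1$ for $x\geq2h|k|$. On its support, $x\geq h$ and $1-P\geq1/3$. Moreover, $h^j|\partial_t^j\psi|\leq C$ for $j\leq m$. Lemma \ref{Elliptic}(i) therefore gives $\|\partial(\psi u_1)\|\leq C$, with $C$ independent of $V$. The first equation in \eqref{System} and \eqref{FirstGap} yield
\begin{equation*}
(\psi(1-P)u_1,u_1)=\Re(i\gamma u_2,\partial(\psi u_1))-\Re(f_1,\psi u_1)\leq C\sqrt\eps .
\end{equation*}
So the integral of $|u_1|^2$ over $\set{x\geq2h|k|}$ is $O(\sqrt\eps)$. Altogether $1=\|u\|^2\leq1/2+C\sqrt\eps$, which is false for small $h$. This proves the claim and the theorem.
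\end{proof}

\end{document}
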